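\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mr}{\mathrm}
\newcommand{\mb}{\mathbf}
\newcommand{\Fla}{\mathcal{F}l^a_\omega\big(\widehat{\mathfrak{gl}}_n\big)}

\title[Degenerate Affine Flag Varieties and Triangular Matrices]{Degenerate Affine Flag Varieties and Cycles of Triangular Matrices}
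\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of P\"utz's theorem on the dimension, the components, the cells and the singularities of the finite approximations of the degenerate affine flag variety. Normality and rational singularities are proved directly, by setting the diagonal entries in a cycle of triangular matrices to zero one at a time. No result on the singularities of quiver orbit closures or Schubert varieties is used.
\end{abstract}

\maketitle

\section*{Introduction}

This work is concerned with the degenerate affine flag variety of type $\mathfrak{gl}_n$, introduced by E.~Feigin, M.~Finkelberg and M.~Reineke in \cite{FFR}. A.~P\"utz realised its finite approximations as quiver Grassmannians for the equioriented cycle. He determined their cells and irreducible components, and showed that the components are normal and Cohen-Macaulay with rational singularities \cite{Pue}.

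The statement on singularities is the deep part of his theorem. The proofs known to us transfer it from another family of varieties, for which the same statement is quoted. In \cite{Pue} these are the orbit closures treated in the thesis of G.~Kempken \cite{Kem}. E.~Feigin, M.~Lanini and A.~P\"utz later identified such quiver Grassmannians with unions of affine Schubert varieties \cite{FLP1,FLP2}, so that one can quote the corresponding theorem for Kac-Moody groups \cite[Theorem~8.2.2]{Kum} instead. The two routes are linked by an embedding due to G.~Lusztig \cite[Section~11]{Lus}. Our goal is a proof which needs neither of these theorems.

\subsection*{Main Results}
We reprove the four main results of \cite{Pue}. The approximations are quiver Grassmannians (Theorem~\ref{thm:approx}). Their components are indexed by grand Motzkin paths, all have dimension $\omega n^2$, and are normal and Cohen-Macaulay with rational singularities (Theorem~\ref{thm:main}). The quiver Grassmannians of every nilpotent representation of the cycle are paved by attracting cells (Theorem~\ref{thm:cells}), and the cells of the approximations are indexed by affine Dellac configurations (Theorem~\ref{thm:dellac}). The statements are known. Our main contribution is the argument of Section~\ref{sec:sing}, which takes the place of Kempken's theorem for the orbits that are needed here.

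\subsection*{Methods and Structure}
Consider cycles of square matrices together with flags that make all the matrices triangular. They form a smooth variety with trivial canonical class, whose regular functions are generated by matrix entries and eigenvalues. We set diagonal entries to zero in a suitable order and show that regular functions extend at each step. At the end the eigenvalues vanish, so only the matrix entries are left as generators. This gives normality of the resulting variety of matrices, and the same cohomology vanishing gives rational singularities.

Beyond textbook material we use two general results, Kawamata-Viehweg vanishing and Boutot's theorem. They are stated in Section~\ref{sec:prelim}. Section~\ref{sec:flag} contains the main theorem, Section~\ref{sec:cycle} its proof, and Section~\ref{sec:dellac} the Dellac configurations. The Auslander-Reiten theory and the geometric quotients of \cite{Pue} are not needed, and an induction replaces the equations for the cells.

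Several ingredients are borrowed. The framing in Lemma~\ref{lma:components} is that of M.~Reineke \cite{Rei}, and the exchange of segments in Proposition~\ref{prop:orbits} is the degeneration from \cite{Kem}; both are used in \cite{Pue}. M.~Finkelberg and A.~Ionov studied our bundle in the case of exactly one strictly triangular matrix and showed that its canonical class is trivial \cite{FI}. For cohomology vanishing on that bundle see D.~Panyushev \cite{Pan} and Y.~Hu \cite{Hu}. For nilpotent orbits, descent from triangular to strictly triangular matrices appears in the Frobenius splitting argument of V.~Mehta and W.~van der Kallen \cite{MK}, restriction of functions to subbundles in the work of B.~Broer \cite{Bro}, and passage to invariants in that of H.~Kraft and C.~Procesi \cite{KP}. Our use of vanishing was suggested by Y.~Kawamata's proof that minimal log canonical centres are normal \cite{Kaw}. Inductive pavings go back to N.~Spaltenstein and N.~Shimomura (see \cite{Shi}), and J.~Sauter constructed them for complete quiver flag varieties of the cycle \cite{Sau}.

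\section{Representations of the Cycle and Rational Singularities}\label{sec:prelim}

We work over $\C$, and varieties carry their reduced structure. We write $\Z_n=\Z/n\Z$ and $[r]=\{1,\dots,r\}$. The sum of the entries of a tuple $\mb p$ is $|\mb p|$.

\subsection{Segments}
The equioriented cycle $\Delta_n$ has vertex set $\Z_n$ and arrows $i\to i+1$, which we also label by $i$. A representation is a $\Z_n$-graded vector space $M=\bigoplus M_i$ with an endomorphism $z$ of degree one. The \textbf{quiver Grassmannian} $\mr{Gr}_{\mb e}(M)$ consists of the subrepresentations with dimension vector $\mb e$. It is closed in a product of Grassmannians, hence projective.

For integers $a\le b$, the \textbf{segment} $[a,b)$ is the representation with basis $u_a,\dots,u_{b-1}$, where $u_r$ has degree $r \bmod n$, $zu_r=u_{r+1}$ and $u_b:=0$. Shifting both $a$ and $b$ by $n$ does not change it. By the graded Jordan normal form, every nilpotent representation is a direct sum of segments. For $U=\bigoplus_s[a_s,b_s)$ we have
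\begin{equation}\label{eq:balance}
\dim U_i-\dim U_{i-1}=\#\{s: a_s\equiv i\}-\#\{s:b_s\equiv i\},
\end{equation}
and $\dim(U_i\cap\ker z)$ is the number of non-zero segments whose last basis vector has degree $i$.

Throughout, $\omega$ is a positive integer, $L:=\omega n$ and $I_i:=[i+1-L,i+1)$. If $z^L=0$ on $U$, then a comparison of coefficients shows that the morphisms $U\to I_i$ are exactly the maps
\begin{equation}\label{eq:hom}
v\longmapsto\sum_{r=0}^{L-1}f(z^rv)\,u_{i-r},\qquad f\in U_i^*,
\end{equation}
where $f$ is extended by zero to the other degrees.

\subsection{Variety of Quiver Representations}
The representations with dimension vector $(N,\dots,N)$ form the affine space $R$ of tuples $A=(A_i)_{i\in\Z_n}$ of $N\times N$ matrices. Their isomorphism classes are the orbits of $G:=\mr{GL}_N^{\,n}$, and the orbit of $U$ has dimension $\dim G-\dim\mr{End}(U)$. If $U'\subseteq U$ is a subrepresentation, then $U'\oplus U/U'$ lies in the orbit closure of $U$, as one sees by scaling the off-diagonal blocks.

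\subsection{Rational Singularities}
A variety $W$ has \textbf{rational singularities} if it is normal and $R^qf_*\cO_Y=0$ for $q>0$ for one, equivalently every, resolution $f:Y\to W$. It is then Cohen-Macaulay \cite[Theorem~5.10]{KM}. The property is local, and it holds for $W$ if and only if it holds for the product of $W$ with a non-empty smooth variety.

\begin{thm}[Kawamata-Viehweg]\label{thm:KV}
Let $Y$ be smooth and irreducible, with a projective morphism to an affine variety which is generically finite onto its image. Let $H$ be a divisor with $2H\sim B$, where $B$ is a reduced simple normal crossing divisor or zero. Then $H^q(Y,\cO(K_Y+H))=0$ for $q>0$.
\end{thm}

This is \cite[Theorem~1-2-3]{KMM} for the $\mathbb Q$-divisor $H-\frac12B$, whose round-up is $H$. That divisor is $\mathbb Q$-linearly trivial, hence nef and big relative to a generically finite morphism.

\begin{thm}[Boutot \cite{Bou}]\label{thm:Boutot}
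If a reductive group $G'$ acts on an affine variety $W$ with rational singularities, then $\mr{Spec}\,\C[W]^{G'}$ has rational singularities.
\end{thm}

\section{The Degenerate Affine Flag Variety}\label{sec:flag}

\subsection{Finite Approximations and Geometric Properties}
Let $V$ have basis $(v_r)_{r\in\Z}$, and let $V_\ell$ be the span of the $v_r$ with $r\le\ell$. The map $\mr{pr}_r$ kills $v_r$ and fixes the other basis vectors, and $s_n$ is the shift $v_r\mapsto v_{r+n}$.

\begin{defi}
The \textbf{approximation} $\Fla$ of the degenerate affine flag variety consists of the tuples $(U_0,\dots,U_{n-1})$ of subspaces of $V$ with
\[ V_{i-L}\subseteq U_i\subseteq V_{i+L},\qquad \dim U_i/V_{i-L}=L,\qquad \mr{pr}_{i+1}U_i\subseteq U_{i+1} \]
for $0\le i<n$, where $U_n:=s_nU_0$.
\end{defi}

\begin{rem}
In \cite[Section~2.2]{Pue} the bounds on $U_i$ are displayed for $i=0$ only. They are used for all $i$ in the proofs there, and imposed for all $i$ in \cite[Section~5.2]{Pue}. They do have to be imposed, as the example $n=2$, $\omega=1$, $U_0=V_{-2}+\langle v_0,v_2\rangle$, $U_1=U_0+\langle v_4\rangle$ shows.
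\end{rem}

\begin{thm}[\cite{Pue}]\label{thm:approx}
Let $M_\omega:=\bigoplus_{i\in\Z_n}I_i^{\oplus 2}$. Then $\Fla\cong\mr{Gr}_{(L,\dots,L)}(M_\omega)$.
\end{thm}

\begin{thm}[\cite{Pue}]\label{thm:main}
For all $n,\omega\ge1$ the following hold.
\begin{enumerate}
\item $\Fla$ is projective of dimension $\omega n^2$.
\item All its irreducible components have this dimension.
\item It has a cellular decomposition.
\item Each component is normal and Cohen-Macaulay with rational singularities.
\item The components are in bijection with the grand Motzkin paths of length $n$.
\end{enumerate}
\end{thm}

Here a grand Motzkin path of length $n$ is recorded by its steps, that is, by an element of $\{-1,0,1\}^n$ with sum zero.

\subsection{Identification with a Quiver Grassmannian}
\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $M_i:=V_{i+L}/V_{i-L}$ and identify $M_0$ with $M_n$ by $s_n$. The projection $\mr{pr}_{i+1}$ induces a map $z:M_i\to M_{i+1}$, and $U_i\mapsto U_i/V_{i-L}$ identifies $\Fla$ with $\mr{Gr}_{(L,\dots,L)}(M)$. The classes $v_{i,r}$ of $v_{i+r}$, $-L<r\le L$, form a basis of $M_i$. We have $zv_{i,r}=0$ for $r\in\{1,1-L\}$ and $zv_{i,r}=v_{i+1,r-1}$ otherwise. So $M$ is a sum of segments of length $L$, two of which end in each degree.
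\end{proof}

\section{Quiver Grassmannians for the Equioriented Cycle}\label{sec:cycle}

Let $\mathcal F$ be the variety of tuples $F=(F_i)_{i\in\Z_n}$ of complete flags $F_{i,1}\subset\dots\subset F_{i,N}=\C^N$, and put $F_{i,j}=0$ for $j\le0$. For $\mb p\in\Z_{\ge0}^n$ define
\[ W_{\mb p}:=\big\{A\in R:\ \text{there is }F\in\mathcal F\text{ with }A_iF_{i,j}\subseteq F_{i+1,j-p_i}\text{ for all }i,j\big\}. \]
The pairs $(A,F)$ form a vector bundle over the projective variety $\mathcal F$. Hence $W_{\mb p}$ is closed and irreducible, and it is $G$-stable. We write $E_j=\langle e_1,\dots,e_j\rangle$ for the standard flag of $\C^N$, and $\nu$ for the Jordan block $e_j\mapsto e_{j-1}$, where $e_0:=0$.

\subsection{Irreducible Components and their Dimension}
In this subsection $N=\omega k$ with $k\ge1$, so that $nN=kL$. Let $R_L\subseteq R$ be the locus $z^L=0$, and put $I(\mb p):=\bigoplus_i I_i^{\oplus p_i}$.

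\begin{prop}\label{prop:orbits}
The irreducible components of $R_L$ are the $W_{\mb p}$ with $|\mb p|=k$, and these are pairwise distinct. The orbit of $I(\mb p)$ is open in $W_{\mb p}$, and $\dim W_{\mb p}=\dim G-kN$.
\end{prop}

\begin{proof}
Let $|\mb p|=k$ and $A\in W_{\mb p}$. A path of length $L$ lowers the flags by $\omega k=N$ steps, so $A\in R_L$. We have $\dim\ker A_i\ge p_i$ for all $i$, with equality on an open subset which contains $(\nu^{p_i})_i$. A point of this subset is a sum of $k$ segments of length at most $L$ and total length $kL$, so it is isomorphic to $I(\mb p)$. By \eqref{eq:hom}, $\dim\mr{End}\,I(\mb p)=kN$. Thus the $W_{\mb p}$ are distinct and all have the stated dimension.

It remains to show that every $U\in R_L$ lies in some $W_{\mb p}$. Write $U$ as a sum of non-zero segments. We use descending induction on the sum of their squared lengths. Call a summand short if its length is less than $L$. If there is none, then $U\cong I(\mb p)$ with $|\mb p|=k$. Otherwise there are at least two, since $L$ divides $\dim U$. By \eqref{eq:balance}, the left ends $a_s$ and the right ends $b_s$ of the short summands give the same set of residues modulo $n$. Let $\Lambda\subseteq\Z$ be the preimage of this set.

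Take a short summand $[a,b)$ of maximal length, and let $b'$ be the least element of $\Lambda$ greater than $b$. Some other short summand can be written as $[a',b')$. This is clear if $b'\not\equiv b$. If $b'\equiv b$, then $\Lambda=b+n\Z$ and any other short summand will do. Since $a'$ and $a+L$ lie in $\Lambda$, the minimality of $b'$ gives $a'\le b$ and $b'\le a+L$. The maximality of $b-a$ gives $a<a'$. Hence there is an exact sequence
\[ 0\to[a',b')\to[a,b')\oplus[a',b)\to[a,b)\to0. \]
Replace the two outer terms in $U$ by the middle term. The result lies in $R_L$, has a larger sum of squared lengths, and contains $U$ in its orbit closure. By induction it lies in some $W_{\mb p}$, and so does $U$.
\end{proof}

\begin{lma}\label{lma:components}
Let $\mb d\in\Z_{\ge0}^n$ and $m:=|\mb d|\ge k$. The irreducible components $X_{\mb p}$ of $X:=\mr{Gr}_{(N,\dots,N)}(I(\mb d))$ are indexed by the tuples $\mb p$ with $|\mb p|=k$ and $0\le p_i\le d_i$. They have dimension $\omega k(m-k)$. Each $X_{\mb p}$ is covered by open sets $O$ such that $O\times G$ is isomorphic to an open subset of $W_{\mb p}\times\C^{mN}$.
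\end{lma}

\begin{proof}
Let $Y\to X$ be the bundle whose fibre over $U$ consists of the choices of a basis in each $U_i$. It is Zariski locally trivial with fibre $G$, so the components of $Y$ are the preimages of those of $X$. A point of $Y$ is the same as a point $A\in R_L$ with an injective morphism $A\to I(\mb d)$. By \eqref{eq:hom}, a morphism is given by $m$ arbitrary linear forms on $\C^N$. This identifies $Y$ with an open subset of $R_L\times\C^{mN}$.

By Proposition~\ref{prop:orbits}, the components of $Y$ are its non-empty intersections with the sets $W_{\mb p}\times\C^{mN}$. Such an intersection is non-empty if and only if $I(\mb p)$ embeds into $I(\mb d)$. Comparing the kernels of $z$, we see that this means $p_i\le d_i$ for all $i$. Finally, $\dim X_{\mb p}=\dim W_{\mb p}+mN-\dim G=(m-k)N$.
\end{proof}

\subsection{Geometric Properties}\label{sec:sing}
The aim of this subsection is the following result, in which $N\ge1$ is arbitrary.

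\begin{thm}\label{thm:rational}
For every non-zero $\mb p\in\Z_{\ge0}^n$, the variety $W_{\mb p}$ is normal with rational singularities.
\end{thm}

Consider the vector bundle
\[ Z:=\big\{(A,F)\in R\times\mathcal F:\ A_iF_{i,j}\subseteq F_{i+1,j}\text{ for all }i,j\big\} \]
over $\mathcal F$, with the projective morphism $\pi:Z\to R$. Let $\cL_{i,j}$ be the line bundle with fibre $F_{i,j}/F_{i,j-1}$. The $j$-th diagonal entry of $A_i$ is a section $t_{i,j}$ of $\cL_{i+1,j}\otimes\cL_{i,j}^{-1}$ on $Z$. Denote its divisor by $D_{i,j}$, and for $S\subseteq\Z_n\times[N]$ put
\[ D_S:=\sum_{(i,j)\in S}D_{i,j},\qquad Z_S:=\bigcap_{(i,j)\in S}D_{i,j},\qquad Z_\emptyset:=Z. \]
Locally on $\mathcal F$ the $t_{i,j}$ are among the linear coordinates of the fibres. So $Z_S$ is a subbundle, and the $D_{i,j}$ with $(i,j)\notin S$ cut out a reduced simple normal crossing divisor on it.

The products $x_j:=\prod_it_{i,j}$ are regular functions on $Z$. They are the eigenvalues of $\Pi:=A_{n-1}\cdots A_0$. The functions $x_j$ and $\det A_i$ give the relations
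\begin{equation}\label{eq:relations}
D_{\Z_n\times\{j\}}\sim0\qquad\text{and}\qquad D_{\{i\}\times[N]}\sim0.
\end{equation}
For $n=1$ the next lemma is a familiar property of the Grothendieck-Springer map, and the usual proof carries over.

\begin{lma}\label{lma:top}
We have $K_Z\sim0$, the map $\pi$ is generically finite, and the algebra $H^0(Z,\cO)$ is generated by $\C[R]$ and $x_1,\dots,x_N$.
\end{lma}

\begin{proof}
The determinant of the vector bundle $Z\to\mathcal F$ is
\[ \bigotimes_i\bigotimes_{r\le j}\cL_{i+1,r}\otimes\cL_{i,j}^{-1}\ \cong\ \bigotimes_i\bigotimes_{r<j}\cL_{i,r}\otimes\cL_{i,j}^{-1}\ \cong\ \cO(K_{\mathcal F}), \]
and therefore $K_Z\sim0$.

Let $\bar Z\subseteq R\times\C^N$ be the subscheme defined by the $N$ coefficients of the identity $\det(\lambda-\Pi)=\prod_j(\lambda-x_j)$. It is finite over $R$, hence a complete intersection of pure dimension $\dim R$. Let $R^\circ\subseteq R$ be the open set where at most one $A_i$ is singular and $\Pi$ is regular, i.e.\ conjugate to a companion matrix. Where the $A_h$ with $h\ne i$ are invertible, we can use $\Pi$ as a coordinate in place of $A_i$. Non-regular matrices have codimension at least two, so $R\setminus R^\circ$ has codimension at least two. The characteristic polynomial is a submersion at regular matrices, because the companion matrices form a section. So $\bar Z$ is smooth over $R^\circ$, and it is normal by Serre's criterion.

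The map $Z\to\bar Z$ is bijective over $R^\circ$. Indeed, there $F_0$ determines the other flags through the invertible $A_h$, the only condition on $F_0$ is to be $\Pi$-stable, and a regular matrix has exactly one stable flag for each ordering of its eigenvalues. Thus $Z\to\bar Z$ is a proper birational map onto a normal variety, and $H^0(Z,\cO)=\C[\bar Z]$.
\end{proof}

Fix a non-empty set of arrows $\Gamma\subseteq\Z_n$. We set the first diagonal entries of the $A_i$ with $i\in\Gamma$ to zero, then the second ones, and so on. The intermediate varieties are
\[ Z^j_J:=Z_{(\Gamma\times[j-1])\,\cup\,(J\times\{j\})}\qquad\text{for }j\in[N]\text{ and }J\subseteq\Gamma. \]
Note that $Z^1_\emptyset=Z$ and $Z^{j+1}_\emptyset=Z^j_\Gamma$.

\begin{lma}\label{lma:finite}
The restriction of $\pi$ to $Z^j_J$ is generically finite onto its image.
\end{lma}

\begin{proof}
By the two equalities above and Lemma~\ref{lma:top}, we may assume $J\neq\emptyset$. It suffices to find one non-empty finite fibre. Put $A_i:=\mr{id}$ for $i\notin\Gamma$. For $i\in\Gamma$ put
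\[ A_ie_r:=\begin{cases}e_{r-1}&\text{if }r<j,\text{ or if }r=j\text{ and }i\in J,\\ r\,e_r&\text{otherwise.}\end{cases} \]
The fibre over $A$ contains the tuple of standard flags. Let $F$ be any point of it.

Suppose that $r<j$, or that $r=j$ and $i\in J$. Take a path starting at $i$ which passes through arrows of $\Gamma$ exactly $r$ times. The product of the matrices along it kills $F_{i,r}$. Its kernel has dimension at most $r$, because $r$ factors have corank at most one and the others are invertible. So $F_{i,r}$ equals this kernel, and the same holds for $E_r$. Hence $F_{i,r}=E_r$.

Next, $A_i^{-1}(E_j)=E_j$ for all $i$. Going backwards around the cycle from an element of $J$, we obtain $F_{i,j}=E_j$ for all $i$. On $\C^N/E_j$ all $A_i$ are invertible and $\Pi$ has the distinct eigenvalues $r^{|\Gamma|}$, $j<r\le N$. This leaves finitely many choices for $F$.
\end{proof}

\begin{lma}\label{lma:vanishing}
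If $J,T\subseteq\Gamma$ are disjoint, then $H^q\big(Z^j_J,\cO(-D_{T\times\{j\}})\big)=0$ for $q>0$.
\end{lma}

\begin{proof}
We use induction on the size of $\Gamma\setminus(J\cup T)$. First let $J\cup T=\Gamma$. By adjunction and $K_Z\sim0$, we have on $Z^j_J$
\[ -D_{T\times\{j\}}\sim K_{Z^j_J}+H,\qquad\text{where }\cO(H)=\cO(-D_{\Gamma\times[j]})|_{Z^j_J}. \]
The two relations \eqref{eq:relations} give
\[ H\sim D_{(\Z_n\setminus\Gamma)\times[j]}\qquad\text{and}\qquad H\sim D_{\Gamma\times\{j+1,\dots,N\}}. \]
These two index sets are disjoint from each other and from $\Gamma\times[j]$. So the sum of the two divisors is a reduced simple normal crossing divisor on $Z^j_J$, possibly zero, and it is linearly equivalent to $2H$. The claim follows from Lemma~\ref{lma:finite} and Theorem~\ref{thm:KV}.

Otherwise choose $i\in\Gamma\setminus(J\cup T)$. In the exact sequence
\[ 0\to\cO_{Z^j_J}\big(-D_{(T\cup\{i\})\times\{j\}}\big)\to\cO_{Z^j_J}\big(-D_{T\times\{j\}}\big)\to\cO_{Z^j_{J\cup\{i\}}}\big(-D_{T\times\{j\}}\big)\to0 \]
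the outer terms have no higher cohomology by induction. Hence the middle term has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
First suppose that all $p_i\le1$, and let $\Gamma:=\{i:p_i=1\}$. Then $W_{\mb p}=\pi(Z^N_\Gamma)$. By Lemma~\ref{lma:vanishing} with $T=\{i\}$, every regular function on $Z^j_{J\cup\{i\}}$ extends to $Z^j_J$. Step by step, every regular function on $Z^N_\Gamma$ extends to $Z$. All $x_j$ vanish on $Z^N_\Gamma$, so Lemma~\ref{lma:top} gives
\[ H^0\big(Z^N_\Gamma,\cO\big)=\C[W_{\mb p}]. \]
As $Z^N_\Gamma$ is smooth and irreducible, this ring is integrally closed. The equality also shows that $Z^N_\Gamma\to W_{\mb p}$ has connected fibres, so it is a resolution by Lemma~\ref{lma:finite}. Its higher direct images of $\cO$ vanish by Lemma~\ref{lma:vanishing} with $T=\emptyset$.

For general $\mb p$, subdivide each arrow with $p_i\ge2$ into $p_i$ arrows. Let $\mb p'$ be equal to $1$ on the new arrows and to $\mb p$ on the others. Let $R'$ be the variety of representations of the longer cycle, and let $\mu:R'\to R$ multiply the matrices along each subdivided arrow. Then $\mu(W_{\mb p'})=W_{\mb p}$. The inclusion $\subseteq$ is clear. For the converse we may assume that all flags are standard. Then $A_i=A'\nu^{p_i-1}$, where the strictly upper triangular matrix $A'$ arises from $A_i$ by moving its columns $p_i-1$ places to the left.

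Let $G'$ be the product of the groups $\mr{GL}_N$ at the new vertices. It moves a general point of $R'$ to one in which all factors of each subdivided arrow but the last are the identity. Hence $\C[R']^{G'}=\mu^*\C[R]$. Since $G'$ is reductive, invariant functions on $W_{\mb p'}$ extend to invariant functions on $R'$. Thus $\C[W_{\mb p'}]^{G'}=\C[W_{\mb p}]$, and the first case together with Theorem~\ref{thm:Boutot} completes the proof.
\end{proof}

\subsection{Torus Action and Cellular Decomposition}
Let $M=\bigoplus_{s=1}^m[a_s,b_s)$ be any nilpotent representation. Let $\cB$ be the union of the bases of its segments, and $\cK:=\cB\cap\ker z$. Choose integer weights on $\cB$ such that, in each degree $i$,
\begin{itemize}
\item[(a)] the weights are distinct, and the elements of $\cK$ have the largest ones;
\item[(b)] $\mr{wt}(zu)-\mr{wt}(u)$ is the same for all $u\in\cB\setminus\cK$ of degree $i$.
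\end{itemize}
The grading in \cite{Pue} is constructed to have these properties. One can simply give the vector $u_r$ of the $s$-th segment the weight $(r-b_s)m+s$. By (b), the action $\lambda.u=\lambda^{\mr{wt}(u)}u$ of $\C^*$ induces an action on $\mr{Gr}_{\mb e}(M)$.

The \textbf{pivot} of a non-zero homogeneous vector is the basis element of least weight occurring in it. For a graded subspace $U$, let $\mr{piv}(U)$ be the set of pivots of its vectors. Then $\lim_{\lambda\to0}\lambda.U$ is the span of $\mr{piv}(U)$. For $\cT\subseteq\cB$ put $z\cT:=\{zu:u\in\cT\setminus\cK\}$, and call $\cT$ \textbf{successor closed} if $z\cT\subseteq\cT$. The fixed subrepresentations are the spans of such sets, and their attracting sets are
\[ \cC_M(\cT):=\{U\subseteq M\text{ a subrepresentation}:\ \mr{piv}(U)=\cT\}. \]

\begin{thm}[\cite{Pue}]\label{thm:cells}
The attracting sets of the fixed points of $\mr{Gr}_{\mb e}(M)$ are affine spaces, and they form a cellular decomposition.
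\end{thm}

\begin{proof}
The attracting sets are the intersections of $\mr{Gr}_{\mb e}(M)$ with products of Schubert cells. If we list them by decreasing total weight of $\cT$, all initial unions are closed. We show that $\cC_M(\cT)$ is an affine space by induction on $\dim M$, the case $M=0$ being trivial.

The quotient $\bar M:=M/\ker z$ with the basis $\cB\setminus\cK$ again satisfies (a) and (b). By (a), a vector with pivot in $\cK$ lies in $\ker z$. So taking images defines a morphism
\[ \cC_M(\cT)\to\cC_{\bar M}(\cT\setminus\cK). \]
For a point $\bar U$ of the target, let $U^+\subseteq M$ be its preimage and $U^-:=zU^+\subseteq U^+$. Every graded subspace between $U^-$ and $U^+$ is a subrepresentation, and the fibre over $\bar U$ consists of those with pivot set $\cT$.

We have $\mr{piv}(U^+)=\cT\cup\cK$ and, by (b), $\mr{piv}(U^-)=z\cT$. The reduced echelon basis of $U^+$ depends regularly on $\bar U$, and its members with pivot outside $z\cT$ give a basis of $U^+/U^-$. In this basis, $\mr{piv}(U)=\cT$ means that $U/U^-$ has pivot set $\cT\setminus z\cT$. This condition defines a product of Schubert cells which does not depend on $\bar U$. Hence $\cC_M(\cT)$ is the product of $\cC_{\bar M}(\cT\setminus\cK)$ with an affine space.
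\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:approx}, we can apply Lemma~\ref{lma:components} with $\mb d=(2,\dots,2)$, $m=2n$ and $k=n$. This gives (1) and (2). The components are indexed by the $\mb p\in\{0,1,2\}^n$ with $|\mb p|=n$, and $\mb p\mapsto(p_i-1)_i$ is the bijection in (5). Part (4) follows from Theorem~\ref{thm:rational} and the last assertion of Lemma~\ref{lma:components}. Part (3) is a case of Theorem~\ref{thm:cells}. \qed

\section{Affine Dellac Configurations}\label{sec:dellac}

We write the definition from \cite{Pue} in coordinates. Take an array with rows $j\in[2n]$ and columns indexed by $\Z_n$. The staircase of \cite{Pue} crosses row $j$ between the columns $-j$ and $1-j$, and positions are counted from there to the left.

\begin{defi}
An \textbf{affine Dellac configuration} with parameter $\omega$ has one entry $k_j\in\{0,\dots,\omega\}$ in each row $j$. It stands in column $1-j-q_j$, where the position $q_j$ lies in $[n]$ if $k_j>0$ and is zero if $k_j=0$. Every column must contain two entries, and the numbers
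\[ \ell_j:=q_j+n\max\{k_j-1,0\} \]
must have sum $\omega n^2$.
\end{defi}

\begin{thm}[\cite{Pue}]\label{thm:dellac}
The affine Dellac configurations with parameter $\omega$ correspond bijectively to the cells of $\Fla$.
\end{thm}

\begin{proof}
Division with remainder shows that $(k_j,q_j)\mapsto\ell_j$ is a bijection from the possible fillings of row $j$ to $\{0,\dots,L\}$. The entry stands in column $1-j-\ell_j$.

Write $M_\omega=\bigoplus_{j=1}^{2n}[1-j-L,1-j)$. Its successor closed sets are also given by the tuples $(\ell_j)\in\{0,\dots,L\}^{2n}$, and they span the subrepresentations
\[ \bigoplus_{j=1}^{2n}[1-j-\ell_j,\,1-j). \]
The right ends run twice through $\Z_n$. By \eqref{eq:balance}, the dimension vector is constant if and only if the left ends do so too, that is, if and only if every column contains two entries. The constant equals $L$ if and only if $\sum_j\ell_j=\omega n^2$. So the configurations correspond to the fixed points of $\mr{Gr}_{(L,\dots,L)}(M_\omega)$, and by Theorem~\ref{thm:cells} to its cells.
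\end{proof}

\end{document}
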